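# Optimal triplet conditions for the Markovian Mpemba effect in N-level systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Avitan, Factor and Gelbwaser-Klimovsky derived necessary conditions for the Mpemba effect in a 3-level system. They conjectured that an $N$-level system cannot show the effect when every triplet of its levels violates these conditions. We settle the conjecture. It is true for the inverse and the strong effects, and false for the direct effect for every $N\ge4$. It becomes true for all of them, at every bath temperature, once a factor $N-2$ is inserted in one of the triplet inequalities. No smaller factor works. We then consider bosonic baths with spectrum $\Delta^{s-1}e^{-\Delta/\Delta_c}$. For $s\le2$ the effect is absent for any energy levels, cutoff and temperature, whereas every $s>2$ allows it. The shape of the cutoff matters: with a hard cutoff, a 7-level system shows the effect already at $s=2$.

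---

In the Mpemba effect, a system prepared far from the bath temperature overtakes a copy prepared closer to it. The effect is named after observations on water [1] and has been measured in colloids [2] and in a trapped ion [3]; see [4] for a review. For Markovian dynamics, Lu and Raz [5] traced it to a non-monotonic dependence of the slow-mode amplitude on the initial temperature. That criterion involves an eigenvector, so it does not say directly which transition rates allow the effect.

Avitan, Factor and Gelbwaser-Klimovsky [7] proposed a test on the rates themselves: apply necessary conditions for a 3-level system (3LS) to every triplet of levels. They proved that the test excludes the effect at zero bath temperature if every triplet violates the conditions in a strengthened sense. On numerical evidence they conjectured that it is always valid, and they used this to discard several bath spectra. Necessary and sufficient conditions for three levels have since been found [8,9]. Ref. [8] observed numerically that these exact conditions cannot be used as a triplet test, and it continues to rely on the test of [7].

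Other exclusion results cover Metropolis dynamics on the complete graph [10] and monotone systems [11]. For stochastically monotone chains, a change of basis and the Perron–Frobenius theorem give a monotone slow eigenvector [12,13]. We borrow this strategy. The difficulty here is that the triplet conditions allow slow eigenvectors that are not monotone.

In this paper we determine which parts of the conjecture hold and repair the rest with an optimal constant. We also prove the conclusion of [7] on spectra with $s\le2$, without using the conjecture. All results are analytical.

## Thermalization of an N-level system

The levels $E_1<\dots<E_N$ are coupled to a bath at inverse temperature $0<\beta_b\le\infty$. The populations obey $\dot{\boldsymbol p}=M\boldsymbol p$, and $a_{ij}\ge0$ is the rate from $j$ to $i$. We write $\Delta_{ij}=E_i-E_j$ and denote the Gibbs state of the bath by $\pi$. For $\beta_b<\infty$, detailed balance means that $w_{ij}=a_{ij}/\pi_i$ is symmetric. The transpose $L=M^T$ acts as

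$$(Lv)_n=\sum_{l\ne n}a_{ln}(v_l-v_n),$$

and its eigenvalues are $0=\lambda_1\ge\lambda_2\ge\dots$. Throughout we assume that $\lambda_2$ is nonzero and simple, so that there is a single slow mode.

Let $Lu=\lambda_2u$, and let $\langle\cdot\rangle_\beta$ be the Gibbs average at inverse temperature $\beta\ge0$. Up to normalization, the slow-mode amplitude of a thermal initial state is

$$b_2(\beta)=\langle u\rangle_\beta,\qquad b_2(\beta_b)=0,\qquad b_2'(\beta)=-\mathrm{Cov}_\beta(u,E).\tag{1}$$

Following [5], the *direct* (*inverse*) effect occurs if, for two initial temperatures above (below) that of the bath, the farther one has the smaller $|b_2|$. The *strong* effect [6] occurs if $b_2(\beta)=0$ for some $\beta\ne\beta_b$. A strictly monotonic $b_2$ excludes all three.

## The 3-level conditions

Take a triplet $E_-<E_0<E_+$, and set

$$C_{ij}=1+\tfrac12e^{-\beta_b\Delta_{ij}},\qquad \chi=\frac{a_{-+}+a_{0+}}{a_{-0}+a_{0-}}.$$

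The necessary conditions of [7] are

$$\begin{aligned}a_{-+}C_{+-}-a_{0+}C_{+0}&>a_{-0}(1-e^{-\beta_b\Delta_{0-}})&&\text{if }\chi\ge1,\\ a_{-+}e^{-\beta_b\Delta_{0-}}&>a_{0+}&&\text{if }\chi\le1.\end{aligned}\tag{2}$$

For $\kappa\ge1$, consider instead the two linear inequalities

$$a_{+-}\le a_{+0},\tag{A}$$

$$\kappa\,C_{+-}\,(a_{-+}-a_{-0})\le C_{+0}\,(a_{0+}-a_{0-}).\tag{B$_\kappa$}$$

A triplet violates (2) exactly when it satisfies (A) and (B$_1$); see Supporting Information, Sec. S1. The conjecture of [7] therefore says that (A) and (B$_1$), for all triplets, exclude the Mpemba effect.

If (A) holds and $a_{-+}\le a_{-0}$, then (B$_\kappa$) holds for every $\kappa\ge1$ (Sec. S1). At zero temperature (A) is automatic, and (B$_\kappa$) reads $\kappa(a_{-+}-a_{-0})\le a_{0+}$.

## From triplets to N levels

### Failure of the conjecture

At zero temperature $L$ is triangular, with escape rates $\gamma_m=\sum_{i<m}a_{im}$. If $0<\gamma_2<\gamma_m$ for all $m>2$, then $\lambda_2=-\gamma_2$ and

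$$u_1=0,\qquad u_2=1,\qquad u_m=\frac{\sum_{i<m}a_{im}u_i}{\gamma_m-\gamma_2}\ge0.\tag{3}$$

If also $\mathrm{Cov}_0(u,E)<0$, then $b_2$ is positive and increasing at $\beta=0$, which is a direct effect. Since $\lambda_2$ is simple, the effect survives small changes of the rates and energies, and a small positive bath temperature.

*Theorem 1:* Let $N\ge4$ and $1\le\kappa<N-2$. At every bath temperature there is an $N$-level system that satisfies (A) and (B$_\kappa$) on all triplets and shows the direct Mpemba effect.

*Proof:* Start at zero temperature. For $K>\kappa$, take

$$a_{12}=1,\qquad a_{1m}=K\ \ (m\ge3),\qquad a_{2m}=K^2\ \ (3\le m<N),\qquad a_{2N}=\kappa K,$$

and set all other downward rates to 1. For the triplets $\{1,2,m\}$ we have $\kappa(K-1)<\kappa K\le a_{2m}$. All other triplets have $a_{-+}\le a_{-0}$ and $a_{0+}>0$. Hence (B$_\kappa$) holds strictly.

As $K\to\infty$, Eq. (3) gives

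$$u\to\Big(0,1,\dots,1,\frac{\kappa}{1+\kappa}\Big).$$

Because $\kappa<N-2$, we have $\kappa/(1+\kappa)<(N-2)/(N-1)$. For large $K$, therefore, $u_N$ lies below the mean of the other components, and so $u_N<\langle u\rangle_0$. Then $\mathrm{Cov}_0(u,E)=\frac1N\sum_i(u_i-\langle u\rangle_0)E_i$ is negative once $E_N$ is large.

Now keep the downward rates fixed and make $\beta_b$ large but finite. Both (A) and (B$_\kappa$) hold strictly, and the effect persists. Rescaling the energies gives any prescribed finite $\beta_b$. ∎

For example, $N=4$, $\kappa=1$ and $K=10$ give

$$a_{12}=a_{34}=1,\quad a_{13}=a_{14}=a_{24}=10,\quad a_{23}=100,\quad u=\tfrac1{218}(0,218,200,119).$$

With $E=(0,1,2,20)$, we get $\mathrm{Cov}_0(u,E)=-359/3488$, although all four triplets violate (2). This example lies outside the range of rates and temperatures reported for the random sampling in [7].

### Inverse and strong effects

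The example shows that what matters is how each $u_n$ compares with the *mean* of the components below it. For positive weights $q$, define

$$\mathcal S_n(v)=\sum_{i<n}q_i(v_n-v_i),\qquad n=2,\dots,N.$$

We call $v$ *$q$-ordered* if all $\mathcal S_n(v)\ge0$. Equivalently, the $q$-weighted running means of $v$ do not decrease. For equal weights we say *1-ordered*. The next two lemmas are proved in Sec. S2.

*Lemma 1:* Let $v$ be nonconstant and $q$-ordered, and let $p$ be a positive distribution with $p_i/q_i$ nonincreasing. Then $v$ is $p$-ordered, and $\mathrm{Cov}_p(v,v')>0$ for every strictly increasing $v'$.

In particular, by Eq. (1), a 1-ordered slow eigenvector gives $b_2'<0$ for all $\beta\ge0$.

*Lemma 2:* Put $\tilde a_{ij}=a_{ij}/q_i$ and $D_{ij}=\tilde a_{ij}-\tilde a_{ji}$, with $D_{ii}=0$. Suppose that all triplets satisfy (A) and that

$$D_{ij}-D_{nj}\ge\tilde a_{ik}-\tilde a_{nk}\qquad\text{for all }i<n\le j<k.\tag{4}$$

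Then, with a suitable choice of sign, $u$ is $q$-ordered. For $q=\pi$, Eq. (4) is just (A). If (A) is strict, then $\lambda_2$ is automatically simple and all $\mathcal S_n(u)>0$ for $q=\pi$.

*Theorem 2:* If $\beta_b<\infty$ and all triplets satisfy (A), the system shows neither the inverse nor the strong Mpemba effect.

*Proof:* By Lemma 2, $u$ is $\pi$-ordered. Let $p$ be the Gibbs state at $\beta$. For $\beta\ge\beta_b$ the ratio $p/\pi$ is nonincreasing, so Lemma 1 gives $b_2'(\beta)<0$. This excludes the inverse effect. For any $\beta\ne\beta_b$ the ratio is strictly monotonic, so $b_2(\beta)=\mathrm{Cov}_\pi(u,p/\pi)\ne0$. ∎

### The optimal condition at arbitrary temperature

*Theorem 3:* Let $N\ge3$ and $0<\beta_b\le\infty$. Suppose that every triplet satisfies

$$a_{+-}\le a_{+0}\qquad\text{and}\qquad(N-2)\,C_{+-}(a_{-+}-a_{-0})\le C_{+0}(a_{0+}-a_{0-}).\tag{5}$$

Then $b_2$ is strictly monotonic, and there is no Mpemba effect of any of the three kinds. By Theorem 1, for $N\ge4$ the factor $N-2$ cannot be lowered.

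For $N=3$, Eq. (5) is exactly the violation of (2). At zero temperature, the theorem of [7] assumes $a_{-0}>a_{-+}+a_{0+}$, which implies (5). Theorem 3 thus contains both results.

The proof rests on a bound for how far $u$ can drop, established in Sec. S3. We write $x_+=\max(x,0)$.

*Lemma 3:* Let $\beta_b<\infty$, let (5) hold with (A) strict, and choose the sign of $u$ so that it is $\pi$-ordered. If $j<k$ and

$$u_j=\max_{l\le k}u_l>u_k=\min_{l\ge j}u_l,$$

then $(N-2)(u_j-u_k)\le\sum_{i<j}(u_k-u_i)_+$.

*Proof of Theorem 3:* We show that $u$ is 1-ordered. First let $\beta_b<\infty$ and let (A) be strict. Since $u$ is $\pi$-ordered, $u_1$ is its smallest component.

Suppose that $\sum_{i<k}(u_k-u_i)<0$ for some $k$, and take the largest such $k$. Then $u_l\ge u_k$ for all $l>k$, because otherwise the first $l>k$ with $u_l<u_k$ would give a negative sum too.

Let $j$ maximize $u$ over the indices below $k$, so that $u_j>u_k$. Let $k'$ minimize $u$ over $j<l\le k$. Lemma 3 applies to the pair $(j,k')$. At most $N-2$ indices $i<k$ have $u_i>u_k$, so

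$$\sum_{i<k}(u_i-u_k)_+\le(N-2)(u_j-u_{k'})\le\sum_{i<j}(u_{k'}-u_i)_+\le\sum_{i<k}(u_k-u_i)_+ .$$

This contradicts the choice of $k$.

The remaining cases are limits, since being 1-ordered is a closed property and a simple eigenvector varies continuously. If (A) is not strict, add $\epsilon(N-|i-j|)$ to $w_{ij}$. This preserves (5) and makes (A) strict; then let $\epsilon\to0$. At zero temperature, add $\epsilon$ to every downward rate. Then (5) holds strictly for all large finite $\beta_b$; let $\beta_b\to\infty$ and then $\epsilon\to0$. ∎

## Discussion: which baths allow the effect?

As in [7], let the downward rate across a gap $\Delta$ be proportional to

$$f(\Delta)=\Delta^{s-1}e^{-\Delta/\Delta_c}\Big(1+\frac1{e^{\beta_b\Delta}-1}\Big).\tag{6}$$

In this convention $s=2$ is a linear spectral density. Ref. [7] found that all triplets violate (2) for $s\le2$, analytically at extreme temperatures and numerically in between, and then invoked the conjecture. In view of Theorem 1, this conclusion needs a different argument. It is correct, and the threshold is sharp.

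*Theorem 4:*

(a) For $s\le2$, the rates (6) produce no Mpemba effect, for any $N$, any energies, any $0<\Delta_c\le\infty$ and any $0<\beta_b\le\infty$.

(b) For every $s>2$ and every $\Delta_c$, some system shows the direct effect at all sufficiently low bath temperatures.

(c) Let $s=2$, and replace $e^{-\Delta/\Delta_c}$ by a hard cutoff at $\Delta_c$. Every triplet then violates (2) at every temperature. Nevertheless, there is a 7-level system with the direct effect at all sufficiently low temperatures.

The proof is in Sec. S4. When $f$ is nonincreasing, part (a) follows from Theorem 3. Otherwise it follows from Lemma 2 with the weights $q_i=e^{E_i/\Delta_c}$, which are adapted to the exponential cutoff. Part (c) shows that the conjecture fails even for a simple bath model, and that $s$ alone does not decide whether the effect is possible.

## Conclusions

The triplet test of [7] is valid for the inverse and strong effects, and only inequality (A) is needed for them. For the direct effect it fails from four levels on, and Eq. (5) is a valid replacement with the best possible factor. Thus an $N$-level system can show the Mpemba effect only if at least one of its triplets breaks (5). For bosonic baths with an exponential cutoff, the effect is possible exactly when $s>2$.

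These results concern the long-time criterion of [5] with a simple slow eigenvalue. We have not determined the threshold for other smooth cutoffs, such as the Drude form.

---

# Supporting Information

## S1. Linear form of the 3LS conditions

Let $\beta_b<\infty$ and label the triplet $i<j<k$. In terms of $w$, (A) reads $w_{ik}\le w_{jk}$, and (B$_\kappa$) reads

$$\kappa\,(w_{ik}-w_{ij})\le\rho_i\,(w_{jk}-w_{ij}),\qquad\rho_i=\frac{\pi_j+\pi_k/2}{\pi_i+\pi_k/2}\in(0,1].\tag{S1}$$

If (A) holds and $w_{ik}\le w_{ij}$, the left side is at most $\rho_i(w_{ik}-w_{ij})$, so (S1) holds for all $\kappa\ge1$.

Put $x=w_{ij}-w_{ik}$ and $y=w_{jk}-w_{ik}$. The second line of (2) fails exactly when $y\ge0$, which is (A). The first line fails exactly when

$$(\pi_i-\pi_j)x+(\pi_j+\pi_k/2)y\ge0,$$

which is (B$_1$). Also, $\chi\ge1$ means $\pi_jy\ge(\pi_i+\pi_j)x$.

If $\chi\ge1$, then $y<0$ forces $x<0$, so (B$_1$) implies (A). If $\chi\le1$, then $y\ge0$ forces $x\ge0$, so (A) implies (B$_1$). In both cases, violating (2) is equivalent to (A) together with (B$_1$).

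At zero temperature the second line of (2) always fails and $\chi\le1$ implies (B$_1$), so the equivalence holds there too.

## S2. Proofs of Lemmas 1 and 2

Let $Q_n=\sum_{i\le n}q_i$. We use the weighted Helmert vectors [14]. For $n=2,\dots,N$, the vector $h^{(n)}$ has components $-1$ for $i<n$, $Q_{n-1}/q_n$ for $i=n$, and $0$ for $i>n$.

In the $q$-weighted inner product these vectors are orthogonal to each other and to the constants. The inner product of $h^{(n)}$ with $v$ is $\mathcal S_n(v)$, and the squared norm of $h^{(n)}$ is $Q_{n-1}Q_n/q_n$. Hence the $\mathcal S_n$ are coordinates on vectors modulo constants. If $Q_N=1$, then

$$\mathrm{Cov}_q(v,v')=\sum_{n\ge2}\frac{q_n}{Q_{n-1}Q_n}\,\mathcal S_n(v)\,\mathcal S_n(v').\tag{S2}$$

### Proof of Lemma 1

The running means of $v$ do not decrease, so $\sum_{i\le m}q_i(v_n-v_i)\ge0$ for all $m<n$. By Abel summation, $\sum_{i<n}p_i(v_n-v_i)$ is a nonnegative combination of these sums. So $v$ is $p$-ordered.

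Now apply (S2) with the weights $p$. Every $\mathcal S_n(v')$ is positive, and the $\mathcal S_n(v)$ are nonnegative and not all zero. ∎

### Proof of Lemma 2

In the coordinates $\mathcal S_n$, the operator $L$ becomes a matrix with spectrum $\lambda_2,\dots,\lambda_N$. Its off-diagonal entries are positive multiples of $\mathcal S_k(Lh^{(n)})$, $k\ne n$. We show that they are nonnegative.

For $i<n$ we have $(Lh^{(n)})_i=Q_n\tilde a_{ni}+\sum_{l>n}a_{li}$. By (A), this is nondecreasing in $i$. Hence $\mathcal S_k(Lh^{(n)})\ge0$ for $k<n$.

For $k>n$, direct substitution gives

$$(Lh^{(n)})_k=\sum_{i<n}q_i(\tilde a_{nk}-\tilde a_{ik}),$$

$$-\sum_{j<k}q_j(Lh^{(n)})_j=\sum_{i<n}q_i\Big[\sum_{j<k}q_j(D_{ij}-D_{nj})+\sum_{j\ge k}q_j(\tilde a_{jn}-\tilde a_{ji})\Big].$$

By the antisymmetry of $D$, the terms with $j\le n$ add up to $Q_n\sum_{i<n}q_iD_{in}$. Setting $\Gamma_{ij}=D_{ij}-D_{nj}-\tilde a_{ik}+\tilde a_{nk}$, we obtain

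$$\mathcal S_k(Lh^{(n)})=\sum_{i<n}q_i\Big[Q_n\Gamma_{in}+\sum_{n<j<k}q_j\Gamma_{ij}+\sum_{j\ge k}q_j(\tilde a_{jn}-\tilde a_{ji})\Big].$$

Every term is nonnegative, by (4) and (A).

By the Perron–Frobenius theorem [15], a matrix with nonnegative off-diagonal entries has a nonnegative eigenvector for its eigenvalue of largest real part. If all off-diagonal entries are positive, this eigenvalue is simple and the eigenvector is positive. Here that eigenvalue is $\lambda_2$.

For $q=\pi$ we have $\tilde a=w$ and $D=0$, so (4) is (A). If (A) is strict, all the off-diagonal entries above are positive. ∎

## S3. Proof of Lemma 3

Let $\Pi_n=\sum_{i\le n}\pi_i$. For $n\ge2$, define

$$S_n(t)=\sum_{i<n}\pi_i(t-u_i),\qquad S_n=S_n(u_n),\qquad\mu_n=\frac1{S_n}\sum_{i<n}\pi_iw_{in}(u_n-u_i).$$

By Lemma 2, $S_n(u_l)>0$ for all $l\ge n$. Note also that $S_{n+1}(u_n)=S_n$. Since $u_1$ is the smallest component, $2\le j\le N-1$.

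### Step 1: a recursion for $\mu_n$

Set $d_{ml}=w_{ml}-w_{m-1,l}>0$ for $2\le m<l$. We adopt the convention $w_{ll}=w_{l-1,l}$, so $d_{ll}=0$. For $2\le n\le l$, define

$$\omega_{nl}=w_{nl}-\frac1{S_n}\sum_{i<n}\pi_i(w_{nl}-w_{il})(u_l-u_i)=w_{1l}+\sum_{m=2}^nd_{ml}\Big(1-\frac{S_m(u_l)}{S_n}\Big).$$

In particular, $\omega_{ll}=\mu_l$.

The eigenvalue equation gives $\sum_{i<n}\pi_i[(Lu)_i-(Lu)_n]=-\lambda_2S_n$. In $\sum_{i<n}\pi_i(Lu)_i$, the transitions among levels below $n$ cancel. Using $\Pi_{n-1}(u_l-u_n)=S_n(u_l)-S_n$, we find

$$-\lambda_2=\Pi_n\mu_n+\sum_{l>n}\pi_l\omega_{nl}.$$

Comparing this identity at $n$ and at $n+1$ gives

$$\Pi_n(\mu_{n+1}-\mu_n)=\sum_{l>n}\pi_l(\omega_{nl}-\omega_{n+1,l}).$$

Introduce

$$F_n(t,t')=\frac{t-t'}{S_n(t)S_n(t')}=\frac1{\Pi_{n-1}}\Big(\frac1{S_n(t')}-\frac1{S_n(t)}\Big).$$

The second expression for $\omega_{nl}$ then yields

$$\mu_{n+1}-\mu_n=\sum_{l>n}\pi_l\Big[\sum_{m=2}^nd_{ml}S_m(u_l)F_{n+1}(u_n,u_{n+1})+d_{n+1,l}S_{n+1}(u_l)F_{n+1}(u_l,u_{n+1})\Big].\tag{S3}$$

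### Step 2: comparison of $\mu_j$ and $\mu_k$

The function $F_n$ is additive: $F_n(t,t')+F_n(t',t'')=F_n(t,t'')$. For $r>n$ we have $S_{n+1}(u_r)=S_n(u_r)+\pi_n(u_r-u_n)$. Therefore $F_{n+1}(u_n,u_r)\ge F_n(u_n,u_r)$, whatever the sign of $u_n-u_r$. Downward induction on $m$ gives, for $2\le m<r$,

$$\sum_{n=m}^{r-1}F_{n+1}(u_n,u_{n+1})\ge F_{m+1}(u_m,u_r)\ge F_m(u_m,u_r).\tag{S4}$$

Sum (S3) over $j\le n<k$. For $l>j$, put $r=\min(k,l)$ and collect the coefficient of the nonnegative quantity $\pi_ld_{ml}S_m(u_l)$.

- For $m\le j$, it is $\sum_{n=j}^{r-1}F_{n+1}(u_n,u_{n+1})\ge F_{j+1}(u_j,u_r)$. This is nonnegative because $u_r\le u_j$.
- For $j<m\le r$, it is $F_m(u_l,u_m)+\sum_{n=m}^{r-1}F_{n+1}(u_n,u_{n+1})\ge F_m(u_l,u_r)$. This is nonnegative because either $r=l$, or $r=k$ and $u_l\ge u_k$.
- For $m>r$, it vanishes.

From here on only differences of $u$ occur, so we shift $u$ to make $u_k=0$. Put

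$$\delta=u_j>0,\qquad X=S_j(0),\qquad Y=S_j=X+\Pi_{j-1}\delta,$$

$$G=\sum_{i<j}\pi_i(w_{jk}-w_{ik})(-u_i)=\sum_{m=2}^jd_{mk}S_m(0)>0.$$

Keeping only the terms with $l=k$ and $m\le j$ gives

$$\mu_k-\mu_j\ge\frac{\pi_k\,\delta\,G}{Y(X-\pi_j\delta)}.$$

Next, $u_l\ge0$ for $j<l<k$. Hence $0<S_k\le X-\pi_j\delta$, and

$$S_k(w_{jk}-\mu_k)=G+\sum_{j<l<k}\pi_l(w_{lk}-w_{jk})u_l\ge G.$$

Adding the bounds on $\mu_k-\mu_j$ and $w_{jk}-\mu_k$, we obtain

$$w_{jk}-\mu_j\ge\frac{G}{X-\pi_j\delta}\Big(1+\frac{\pi_k\delta}Y\Big)>0.\tag{S5}$$

So far only (A) has been used.

### Step 3: a lower bound on $G$

For $1\le m<j$, set

$$X_m=-\sum_{i\le m}\pi_iu_i>0,\qquad X'_m=\min_{m\le m'<j}X_{m'},$$

and let $X_0=X'_0=0$. Define $x_i\ge0$ by $\pi_ix_i=X'_i-X'_{i-1}$. If $x_i>0$, then $X'_{i-1}=X_{i-1}$. Consequently

$$x_i\le(-u_i)_+,\qquad\sum_{i<j}\pi_ix_i=X.$$

Consider three probability distributions on $\{1,\dots,j-1\}$:

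$$\alpha_i=\frac{\pi_ix_i}X,\qquad\alpha'_i=\frac{\pi_i(\delta-u_i)}Y,\qquad\alpha''_i=\frac{\pi_i}{\Pi_{j-1}}.$$

Since $u$ is $\pi$-ordered, $X_m/\Pi_m$ is nonincreasing. It follows that

$$\frac{X_m}X\ge\frac{X_m+\Pi_m\delta}{X+\Pi_{j-1}\delta}\ge\frac{\Pi_m}{\Pi_{j-1}}.$$

The middle expression is the cumulative distribution of $\alpha'$. It is nondecreasing in $m$, so the first inequality also holds with $X'_m/X$ on the left. Thus, for every nonincreasing sequence $z$,

$$\mathbb E_\alpha z\ge\mathbb E_{\alpha'}z\ge\mathbb E_{\alpha''}z.\tag{S6}$$

Let $\theta=1/(N-2)$, $\eta_i=w_{jk}-w_{ik}$ and $\xi_i=w_{jk}-w_{ij}$. By (A), $\eta$ and $\xi$ are nonincreasing and $\eta\ge0$. By (S1), $\eta_i\ge(1-\theta\rho_i)\xi_i$. The factor $1-\theta\rho_i$ is nonnegative and nonincreasing in $i$.

Abel summation with $X_m\ge X'_m$ gives $G\ge X\,\mathbb E_\alpha\eta$. Write $\bar\rho=\mathbb E_\alpha\rho$. Chebyshev's sum inequality and (S6) then give

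$$G\ge X(1-\theta\bar\rho)\,\mathbb E_\alpha\xi\ge X(1-\theta\bar\rho)\,\mathbb E_{\alpha'}\xi=X(1-\theta\bar\rho)(w_{jk}-\mu_j).\tag{S7}$$

### Step 4: conclusion

Insert (S7) into (S5) and cancel the positive factor $w_{jk}-\mu_j$. This gives

$$\pi_j\delta+\pi_k(1-\theta\bar\rho)\frac{\delta X}Y\le\theta X\bar\rho.$$

Let $\sigma=\sum_{i<j}x_i=X\,\mathbb E_\alpha[1/\pi]$. The definition of $\rho_i$ gives $\pi_i\rho_i=\pi_j+(1-\rho_i)\pi_k/2$. The sequences $1-\rho_i$ and $1/\pi_i$ are oppositely ordered, so Chebyshev's inequality gives

$$X\bar\rho=\pi_j\sigma+\frac{\pi_k}2X\,\mathbb E_\alpha\Big[\frac{1-\rho}\pi\Big]\le\pi_j\sigma+\frac{\pi_k}2(1-\theta\bar\rho)\sigma.$$

Therefore

$$\pi_j(\delta-\theta\sigma)+\pi_k(1-\theta\bar\rho)\Big(\frac{\delta X}{X+\Pi_{j-1}\delta}-\frac{\theta\sigma}2\Big)\le0.\tag{S8}$$

Applying (S6) to $z=-1/\pi$ gives $\sigma\le X(j-1)/\Pi_{j-1}$. Since $j-1\le N-2$, we have $\Pi_{j-1}\theta\sigma\le X$.

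The last bracket of (S8) increases with $\delta$, and it is therefore nonnegative for $\delta\ge\theta\sigma$. So $\delta>\theta\sigma$ would contradict (S8). Hence $(N-2)\delta\le\sigma\le\sum_{i<j}(-u_i)_+$. ∎

## S4. Proof of Theorem 4

### Part (a)

It suffices to show that $u$ is 1-ordered for $\beta_b<\infty$, since zero temperature is a limit. Choose units with $\beta_b=1$, and write

$$\nu=s-1\le1,\qquad c=1/\Delta_c,\qquad\bar n(x)=\frac1{e^x-1},\qquad\zeta(x)=x\bar n(x).$$

We use three elementary facts:

- $\zeta$ decreases from 1, and $1-x/2\le\zeta\le1/(1+x/2)$.
- $\bar n'=-\bar n(1+\bar n)$.
- $x^2\bar n(1+\bar n)=[(x/2)/\sinh(x/2)]^2$ decreases from 1.

The upward rate $\varphi(x)=x^{\nu-1}e^{-cx}\zeta(x)$ is strictly decreasing, so (A) holds strictly. If $f$ is nonincreasing, then $a_{-+}\le a_{-0}$ and Theorem 3 applies.

Otherwise, put $H(x)=x^\nu(1+\bar n)$ and $\phi=H'/H=\nu/x-\bar n$. Since $f=e^{-cx}H$, there is a $y_0$ with $\phi(y_0)>c$. This forces $\nu>0$. Moreover $\phi\le\nu(1/x-\bar n)\le\nu/2$, so

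$$0\le c<\nu/2\le1/2.$$

**Reduction to one inequality.** Take $q_i=e^{cE_i}$ in Lemma 2. For $i<j$,

$$\tilde a_{ij}=e^{-cE_j}H(\Delta_{ji}),\qquad D_{ij}=e^{-cE_j}\Psi(\Delta_{ji}),$$

where

$$\Psi=H-\varphi=x^\nu g(x),\qquad g(x)=1+\int_0^ce^{-ax}\zeta(x)\,da.$$

Note that $\Psi(0)=0$. For $i<n\le j<k$, the two sides of (4) are therefore

$$e^{-cE_j}\int_{E_i}^{E_n}\Psi'(E_j-t)\,dt\qquad\text{and}\qquad e^{-cE_k}\int_{E_i}^{E_n}H'(E_k-t)\,dt.$$

So (4) follows from

$$e^{-cx}\Psi'(x)\ge e^{-cy}H'(y)\qquad\text{for }0<x\le y.\tag{S9}$$

Once (S9) is proved, $u$ is $q$-ordered, and hence 1-ordered by Lemma 1.

**A lower bound on $\Psi'$.** We claim that

$$-x\zeta'+ax\zeta\le\tfrac12(1+ax)\qquad\text{for }0\le a\le\tfrac12.\tag{S10}$$

If $\zeta>1/2$, then $x<2$, and $-x\zeta'=x^2\bar n(1+\bar n)-\zeta\le1-\zeta$. The left side of (S10) minus the right side is then at most $(\frac12-\zeta)(1-ax)\le0$.

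If $\zeta\le1/2$, it is enough to show $-x\zeta'\le1/2$. This follows from

$$(e^x-1)^2(1+2x\zeta')=\sum_{m\ge2}\frac{2^m-2-2m(m-2)}{m!}\,x^m\ge x^2\Big(1-\frac{x^2}{12}+\frac{7x^4}{360}\Big)>0.$$

Since $1+ax\le e^{ax}$, Eq. (S10) gives $-xg'\le c/2$. Together with $g\ge1$, this yields

$$\Psi'(x)\ge x^{\nu-1}(\nu-c/2)>0.\tag{S11}$$

**An upper bound on $H'$.** Write

$$H'(y)=y^{\nu-1}[\nu-\varepsilon(y)],\qquad\varepsilon=\bar n\,[y(1+\bar n)-\nu]>0.$$

For $c=0$, Eq. (S9) follows at once from (S11).

Let $c>0$, and suppose that (S9) fails for some $x$. It holds at $y=x$, because $\varphi'<0$. Also $e^{-cy}H'(y)\to0$ as $y\to\infty$. So $e^{-cy}H'(y)$ has a positive maximum at some $y>x$, and (S9) fails there. At this point $H''=cH'$. By (S11), the failure requires

$$\varepsilon(y)<c/2<\nu/4.\tag{S12}$$

We first show that $y<\nu/c$. This is clear if $\phi(y)\ge c$. If $0<\phi(y)<c$, the equation $H''=cH'$ gives $\phi'(y)=\phi(c-\phi)>0$. The function $t^2\phi'(t)=t^2\bar n(1+\bar n)-\nu$ is decreasing, so $\phi$ increases on $(0,y]$. Hence $y<y_0<\nu/c$.

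The equation $H''=cH'$ and (S12) now give

$$-\varepsilon'=\Big(c+\frac{1-\nu}y\Big)(\nu-\varepsilon)\ge\frac c\nu(\nu-\varepsilon)>\frac{3c}4.$$

On the other hand, direct differentiation gives

$$-\varepsilon'=(1+\bar n)\varepsilon-\bar n(1+\bar n)(1-\zeta)<(1+\bar n)\frac c2.$$

So $\bar n(y)>1/2$. Using $y=\ln(1+1/\bar n)\ge2/(2\bar n+1)$, we get

$$\varepsilon\ge\bar n\,[y(1+\bar n)-1]\ge\frac{\bar n}{2\bar n+1}>\frac14.$$

This contradicts (S12), and (S9) is proved. ∎

### Part (b)

Let $\nu=s-1>1$. At zero temperature, and for energies much smaller than $\Delta_c$, the rates approach $\Delta^\nu$. Take levels at $0$ and $1$, and $m$ levels at $1+r$. Equation (3) gives

$$u=(0,1,z,\dots,z),\qquad z=\frac{r^\nu}{(1+r)^\nu+r^\nu-1},$$

$$N^2\,\mathrm{Cov}_0(u,E)=1+m[(1+2r)z-r].$$

The bracket is negative exactly when $(1+r)[(1+r)^{\nu-1}-r^{\nu-1}]>1$. This holds for large $r$, because $\nu>1$. For large $m$ the covariance is then negative.

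By continuity, the effect persists when we split the top level slightly, scale the energies to be small compared with $\Delta_c$, and take $\beta_b$ large. ∎

### Part (c)

Set $\Delta_c=1$. The upward rate is nonincreasing in the gap, so (A) holds. Condition (B$_1$) can be written as

$$a_{-+}+\tfrac12a_{+-}\le(a_{-0}-a_{0-})+a_{0+}+\tfrac12a_{+0}.$$

If $\Delta_{+-}$ is beyond the cutoff, the left side vanishes. Otherwise, each of the three downward rates equals its gap plus the corresponding upward rate, and the inequality reduces to (A). So all triplets violate (2).

Now take

$$E=(0,\ 2\epsilon,\ \tfrac12,\ 1+\epsilon,\ 1+3\epsilon,\ 2+2\epsilon,\ 3).$$

At zero temperature and for small $\epsilon>0$, the nonzero rates are

$$a_{12}=2\epsilon,\quad a_{13}=\tfrac12,\quad a_{23}=\tfrac12-2\epsilon,\quad a_{24}=1-\epsilon,\quad a_{34}=\tfrac12+\epsilon,$$

$$a_{35}=\tfrac12+3\epsilon,\quad a_{45}=2\epsilon,\quad a_{56}=1-\epsilon,\quad a_{67}=1-2\epsilon.$$

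As $\epsilon\to0$, Eq. (3) gives

$$u\to(0,1,\tfrac12,\tfrac56,\tfrac12,\tfrac12,\tfrac12),\qquad\mathrm{Cov}_0(u,E)\to\tfrac17\cdot\tfrac13\big(1-\tfrac{15}{14}\big)=-\tfrac1{294}.$$

The direct effect therefore occurs for small $\epsilon$, and it persists at low positive temperature. ∎

## References

[1] E. B. Mpemba and D. G. Osborne, Phys. Educ. **4**, 172 (1969).

[2] A. Kumar and J. Bechhoefer, Nature **584**, 64 (2020).

[3] S. Aharony Shapira *et al.*, Phys. Rev. Lett. **133**, 010403 (2024).

[4] G. Teza, J. Bechhoefer, A. Lasanta, O. Raz and M. Vucelja, Phys. Rep. **1164**, 1 (2026).

[5] Z. Lu and O. Raz, Proc. Natl. Acad. Sci. USA **114**, 5083 (2017).

[6] I. Klich, O. Raz, O. Hirschberg and M. Vucelja, Phys. Rev. X **9**, 021060 (2019).

[7] I. Avitan, R. Factor and D. Gelbwaser-Klimovsky, *Necessary conditions for the Markovian Mpemba effect*, arXiv:2603.04567.

[8] D. Gelbwaser-Klimovsky, *Efficient protocol for the Markovian Mpemba effect in N-level systems*, arXiv:2609.09988.

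[9] U. Pardhi, *Necessary and sufficient condition for the Markovian Mpemba effect in three-state systems from an induced distance metric*, arXiv:2612.47761.

[10] I. Klich and M. Vucelja, *Solution of the Metropolis dynamics on a complete graph with application to the Markov chain Mpemba effect*, arXiv:1812.11962.

[11] N. Ohga, H. Hayakawa and S. Ito, *Microscopic theory of Mpemba effects and a no-Mpemba theorem for monotone many-body systems*, arXiv:2410.06623.

[12] J. Keilson and A. Kester, Stochastic Process. Appl. **5**, 231 (1977).

[13] J. E. Atkins, E. G. Boman and B. Hendrickson, SIAM J. Comput. **28**, 297 (1998).

[14] H. O. Lancaster, Amer. Math. Monthly **72**, 4 (1965).

[15] A. Berman and R. J. Plemmons, *Nonnegative Matrices in the Mathematical Sciences* (SIAM, Philadelphia, 1994).
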